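\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Av}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Nonlinear stochastic differential equations with a fractionally filtered drift: long memory and Hermite limits for a semimartingale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $dX_t=-D^\beta[b(X)]_t\,dt+\sigma(X_t)\,dW_t$, $0<\beta<1/2$, a nonlinear version of the long-memory semimartingale model of Davis, Nielsen and Rohde. The drift is confining and the noise is elliptic. We treat additive noise with non-monotone drift in any dimension, and state-dependent noise with increasing drift in dimension one. No smallness condition is imposed. We show that the ergodic stationary solutions are indexed by $\theta=\E[b(X_0)]$. For a measurable function of finitely many values of $X$, the order $m$ to which its mean is flat in $\theta$ plays the role of the Hermite rank. If $m(1-2\beta)<1$, its autocovariance is asymptotic to an identified positive constant times $t^{-m(1-2\beta)}$, and its time integrals converge to a Hermite process of order $m$. If $m(1-2\beta)>1$, the limit is a Brownian motion. Both results follow from an asymptotic formula for the best nonlinear predictor.
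\end{abstract}

\section{Introduction}
Long-range dependence, in the sense of autocovariances that decay like $t^{2\beta-1}$ with $\beta\in(0,1/2)$, is usually modeled by a fractional filter. The standard example is the ARFIMA process \cite{GJ,Hos}, for which it makes no difference whether the filter acts on the process or on the noise. In continuous time the choice matters. Davis, Nielsen and Rohde \cite{DNR} showed that a filter in the drift produces long memory and, unlike a filter in the noise, keeps the semimartingale property and the local behavior of the driving L\'evy process. Their basic example is
\begin{equation}\label{lin}
dX_t=-\kappa D^\beta X_t\,dt+dL_t ,
\end{equation}
where $D^\beta$ is a fractional derivative. Related linear Volterra equations were studied in \cite{AK}.

The solution to \eqref{lin} is a moving average, and it is found by a Fourier transform. Many diffusion models, however, have nonlinear mean reversion, several stable states or a state-dependent volatility. It is natural to ask whether the same filter gives these models long memory, and how statistics computed from them behave. This leads to the equation
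\begin{equation}\label{main}
dX_t=-D^\beta[b(X)]_t\,dt+\sigma(X_t)\,dW_t,\qquad t\in\R,
\end{equation}
in $\R^d$, where $W$ is a Brownian motion. Under the conditions of Section~\ref{model} we prove the following.
\begin{enumerate}[(i)]
\item For each $\theta\in\R^d$ there is exactly one ergodic stationary law $\PP_\theta$ with $\E_\theta[b(X_0)]=\theta$. Under this law $X$ is a semimartingale.
\item Let $f$ be measurable and of polynomial growth, and let $m$ be the order of vanishing of $z\mapsto\E_{\theta+z}[f(X_0)]-\E_\theta[f(X_0)]$ at $0$. If $m(1-2\beta)<1$, then $m$ is an integer, the autocovariance of $f(X)$ is asymptotic to $ct^{-m(1-2\beta)}$ with $c>0$, and the centered and rescaled integrals of $f(X)$ converge to a Hermite process of order $m$.
\item If $m(1-2\beta)>1$, these integrals obey Donsker's theorem.
\item When $d=1$, the process $X$ itself always has $m=1$.
\end{enumerate}

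For Gaussian processes, (ii) and (iii) are the theorems of Dobrushin and Major \cite{DM}, Taqqu \cite{Taq} and Breuer and Major \cite{BM}. They were extended to moving averages by Surgailis \cite{Sur} and by Ho and Hsing \cite{HH}, where the rank is read from $z\mapsto\E[f(X_0+z)]$. Less is known for processes defined by a nonlinear equation. Fractional Brownian limits have been obtained for the LARCH model and its relatives \cite{GRS,BH,DGS} under smallness conditions on the coefficients. The closest of these works is \cite{DGS}. It treats a discrete analogue of \eqref{main} with linear drift under a contraction condition, and obtains long memory of the volatility when $\sigma^2$ is quadratic. For stochastic Volterra equations, \cite{BBCF} classifies limit distributions and proves a central limit theorem for small nonlinearities, while the ergodic results of \cite{Ham} require exponentially decaying kernels. Ergodicity without contraction is known for equations with fractional noise and a memoryless drift \cite{Hai}. Families of equilibria generated by a slowly decaying delay occur in seed-bank models \cite{GHO}. A classification of observables by the derivatives of their equilibrium means is familiar from conservative particle systems \cite{GoJa}, where it rests on explicit invariant measures and spectral gap bounds.

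For \eqref{main} there is neither an explicit solution nor a contraction. We work instead with the expectation of $f(X_T)$ as a function of the past before time $0$. The main estimate, Lemma~\ref{key}, says that if this function has size $T^{-\gamma}$, then a bounded change of the past moves it by at most about $T^{-\gamma-1/2}$. Its proof combines a coupling by change of measure, taken from Wang \cite{Wang}, with the orthogonality of martingale increments. It follows that the function depends on the past essentially through one vector, and that it almost solves a heat equation in that vector. It is therefore either close to a Hermite polynomial or smaller than $T^{-\gamma}$ by a fixed power of $T$, and in the second case the argument is repeated. This iteration is in the spirit of large-scale regularity theory \cite{AL}.

Section~\ref{pre} collects notation and standard facts. Section~\ref{model} contains the main results, and Section~\ref{scalar} applies them to scalar equations. Appendix~\ref{markov} gives a Markov description of \eqref{main}, and the proofs are in Appendix~\ref{proofs}.

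\section{Preliminaries}\label{pre}
Throughout, $\beta\in(0,1/2)$, $\alpha=1-\beta$ and $\nu=1/2-\beta$. The positive constants $C$ and $c$ may change from line to line.

Put $k_\gamma(t)=t^{\gamma-1}\one_{t>0}/\Gamma(\gamma)$ and $I^\gamma f(t)=\int_0^tk_\gamma(t-u)f(u)\,du$. Then $I^\alpha I^\beta=I^1$ and
\begin{equation}\label{kincr}
\int_\R|k_\gamma(u+r)-k_\gamma(u)|\,du=Cr^\gamma,\qquad 0<\gamma<1,\ r>0 .
\end{equation}
If $f$ is locally H\"older continuous of an order larger than $\beta$, then $I^\alpha f$ is absolutely continuous and Marchaud's formula holds \cite{SKM}:
\begin{equation}\label{march}
(I^\alpha f)'(t)=k_\alpha(t)f(t)+\int_0^t|k_\alpha'(r)|\,(f(t)-f(t-r))\,dr .
\end{equation}
For $0<\gamma<1$ and $t>0$, the function
\[
\pi^\gamma_t(r)=\frac{\sin\pi\gamma}{\pi}\,\frac{(t/r)^\gamma}{t+r},\qquad r>0,
\]
is a probability density. Two beta integrals give
\begin{equation}\label{beta}
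\int_0^r\pi_t^\gamma(u)k_\gamma(r-u)\,du=k_\gamma(t+r),\qquad
I^\gamma\big[|k_{1-\gamma}'(r+\cdot)|\big](t)=\pi^\gamma_t(r).
\end{equation}
For $\lambda>0$ let $g_\lambda$ and $e_\lambda=-g_\lambda'/\lambda$ be the Mittag-Leffler kernels with Laplace transforms $s^{\alpha-1}/(s^\alpha+\lambda)$ and $1/(s^\alpha+\lambda)$. They satisfy \cite{GKMR}
\begin{equation}\label{ML}
0\le g_\lambda(t)\le C(1+t)^{-\alpha},\qquad 0\le e_\lambda(t)\le C(t^{-\beta}\wedge t^{-1-\alpha}).
\end{equation}
We will also use
\[
q(t):=\int_t^\infty k_\beta(r)^2dr=\frac{t^{-2\nu}}{2\nu\Gamma(\beta)^2},\qquad
\int_0^\infty k_\beta(r)k_\beta(t+r)\,dr=C_\beta t^{-2\nu},
\]
where $C_\beta=\Gamma(1-2\beta)/(\Gamma(\beta)\Gamma(1-\beta))$.

Let $B$ be a two-sided Brownian motion in $\R^d$ with a positive definite covariance matrix $\Sigma$, and put $P_t\psi(z)=\E[\psi(z+B_t)]$. On polynomials $P_t$ has an inverse $P_{-t}$. Let $\Pi$ be a homogeneous polynomial of degree $m$. Then $P_{-t}\Pi$ is the associated Hermite (or Wick) polynomial. If $(\xi_1,\xi_2)$ is centered Gaussian with $\operatorname{Cov}(\xi_i,\xi_j)=q_{ij}\Sigma$, then \cite[Chapter~3]{Jan}
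\begin{equation}\label{wick}
\E\big[P_{-q_{11}}\Pi(\xi_1)\,P_{-q_{22}}\Pi(\xi_2)\big]=q_{12}^m\|\Pi\|_\Sigma^2,\qquad \|\Pi\|^2_\Sigma:=\E\big[(P_{-1}\Pi(B_1))^2\big].
\end{equation}
When $m\nu<1/2$, it follows from \eqref{wick} and monotone convergence that
\begin{equation}\label{herm}
Z^\Pi_t=\lim_{\varepsilon\downarrow0}\int_0^tP_{-q(\varepsilon)}\Pi\Big(\int_{-\infty}^{s-\varepsilon}k_\beta(s-u)\,dB_u\Big)ds
\end{equation}
exists in $L^2$. We call $Z^\Pi$ a Hermite process of order $m$. For $d=1$ it is a multiple of the usual one, so it is a fractional Brownian motion when $m=1$ and a Rosenblatt process when $m=2$.

Finally, we recall two results on martingales. For continuous martingales and $p\ge2$, the Burkholder--Davis--Gundy inequality in $L^p$ holds with constant $C\sqrt p$ \cite{CK}. If $S_n$ are the partial sums of a centered, square integrable, stationary ergodic sequence, adapted to a stationary filtration, and
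\begin{equation}\label{MW}
\sum_{n\ge1}n^{-3/2}\big\|\E[S_n\mid\F_0]\big\|_{L^2}<\infty,
\end{equation}
then Donsker's theorem holds, possibly with zero variance \cite{PU}.

\section{The nonlinear equation with a fractionally filtered drift}\label{model}
We assume throughout that $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ satisfy the following two conditions for some $\kappa>0$.
\begin{enumerate}[(A)]
\item $b$ and $\sigma$ are Lipschitz, $\sigma$ and $\sigma^{-1}$ are bounded, and $\langle b(x),x\rangle\ge\kappa|x|^2-C$.
\item Either $\sigma$ is constant, or $d=1$ and $x\mapsto b(x)-\kappa x$ is non-decreasing.
\end{enumerate}
A \emph{stationary solution} to \eqref{main} is a continuous, adapted, stationary process with $\E|X_0|<\infty$, on a filtered space carrying a Brownian motion $W$, such that
\begin{equation}\label{int}
X_t-X_s=-\int_{-\infty}^t\big[k_\alpha(t-u)-k_\alpha(s-u)\big]b(X_u)\,du+\int_s^t\sigma(X_u)\,dW_u
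\end{equation}
for $s<t$. For linear $b$ and constant $\sigma$ this is the equation of \cite{DNR}. We say that the solution has \emph{level} $\theta\in\R^d$ if $T^{-1}\int_{-T}^0b(X_u)\,du\to\theta$ almost surely.

\begin{theorem}\label{T1}
For every $\theta\in\R^d$ there is a stationary solution of level $\theta$. Its law $\PP_\theta$ is unique and mixing, and the law of any stationary solution is a mixture of the laws $\PP_\theta$. Under $\PP_\theta$ we have $\|X_0\|_{L^p}\le C\sqrt p$ for $p\ge2$, and $X$ is a semimartingale satisfying \eqref{main} with
\[
D^\beta[b(X)]_t=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{b(X_t)-b(X_{t-r})}{r^{1+\beta}}\,dr .
\]
Moreover, $t^{-1}\E_\theta[(X_t-X_0)(X_t-X_0)^\top]\to\Sigma_\theta:=\E_\theta[\sigma\sigma^\top(X_0)]$ as $t\downarrow0$.
\end{theorem}

An \emph{observable} is a process $F_t=f(X_{t-t_1},\dots,X_{t-t_k})$, where $t_1,\dots,t_k\ge0$ and $f$ is real, measurable and of polynomial growth. Fix $\theta$, take $\Sigma=\Sigma_\theta$ in Section~\ref{pre}, and center $F$ so that $\E_\theta[F_0]=0$. Define
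\[
\varphi(z)=\E_{\theta+z}[F_0],\qquad m=\sup\{r\ge0:\ \varphi(z)=O(|z|^r)\text{ as }z\to0\}.
\]
We call $m$ the \emph{rank} of $F$ at $\theta$. The next result describes the best predictor of $F_t$ from the past of $X$.

\begin{theorem}\label{T2}
If $m\nu<1$, then $m$ is a positive integer, and there are a non-zero homogeneous polynomial $\Pi$ of degree $m$ and a $c>0$ such that $\varphi(z)=\Pi(z)+O(|z|^{m+c})$. Moreover, in $L^p(\PP_\theta)$ for every $p<\infty$,
\begin{equation}\label{pred}
\E_\theta[F_t\mid X_u,\,u\le0]=P_{-q(t)}\Pi\Big(\int_0^\infty\pi_t^\beta(r)\,(b(X_{-r})-\theta)\,dr\Big)+O(t^{-m\nu-c})
\end{equation}
as $t\to\infty$. If $m\nu\ge1$, the left-hand side is $O(t^{-1+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}

The leading term in \eqref{pred} has size $t^{-m\nu}$. Thus one weighted average of the past serves for the long-range prediction of all these observables. Our main result is the following.

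\begin{theorem}\label{T3}
Under $\PP_\theta$ the following statements hold, with weak convergence in $C[0,1]$ as $T\to\infty$.
\begin{enumerate}[(i)]
\item If $m(1-2\beta)<1$, then
\[
\E_\theta[F_0F_t]\sim\|\Pi\|_\Sigma^2\,C_\beta^m\,t^{-m(1-2\beta)}\quad\text{as }t\to\infty,
\qquad
T^{m\nu-1}\int_0^{Tt}F_s\,ds\Rightarrow Z^\Pi_t .
\]
\item If $m(1-2\beta)>1$, then $T^{-1/2}\int_0^{Tt}F_s\,ds$ converges to a Brownian motion, possibly with zero variance.
\end{enumerate}
\end{theorem}

\begin{remark}
If $b(x)=\kappa x$ and $\sigma$ is constant, then $X$ is Gaussian and a change of level translates it. In that case $m$ is the Hermite rank. In general a change of level alters the shape of the law, so $m$ is defined through the dynamics and not through the marginal distribution.
\end{remark}

\begin{remark}
The proofs of the three theorems use (B) only through Lemma~\ref{noise}. We do not know whether (A) alone is sufficient. We also do not treat the limit law in the boundary case $m(1-2\beta)=1$, nor the jumps and general delay measures allowed in \cite{DNR}.
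\end{remark}

\section{Scalar equations}\label{scalar}
In dimension one the nonlinearity cannot remove the long memory of $X$.

\begin{corollary}\label{cor}
Let $d=1$. The function $\mu(\theta)=\E_\theta[X_0]$ is differentiable with $\mu'\ge1/\operatorname{Lip}(b)$, and
\[
\operatorname{Cov}_\theta(X_0,X_t)\sim\mu'(\theta)^2\,\Sigma_\theta\,\frac{\Gamma(1-2\beta)}{\Gamma(\beta)\Gamma(1-\beta)}\,t^{2\beta-1},\qquad t\to\infty .
\]
The process $T^{-1/2-\beta}\int_0^{Tt}(X_s-\mu(\theta))\,ds$ converges to a non-degenerate fractional Brownian motion with Hurst index $1/2+\beta$.
\end{corollary}

Together with Theorem~\ref{T1}, this shows that the three properties which motivated \cite{DNR} persist: long memory of order $\beta$, local regularity independent of $\beta$, and the semimartingale property. For $b(x)=\kappa x$ and $\sigma=1$ we have $\mu'=1/\kappa$, and their asymptotic formula for \eqref{lin} is recovered.

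\begin{example}
Let $b(x)=x-3\tanh x$, the derivative of a double-well potential, and let $\sigma$ be any non-zero constant. Corollary~\ref{cor} applies however small the noise is. By uniqueness, the law of $-X$ under $\PP_\theta$ is $\PP_{-\theta}$. At $\theta=0$ an even observable therefore has an even $\varphi$, so $m\ge2$. For $\beta<1/4$ every such observable obeys Donsker's theorem, although $X$ does not.
\end{example}

\begin{example}
Let $b(x)=\kappa x$ and let $\sigma$ be any Lipschitz function with values in a compact subset of $(0,\infty)$. Sending the starting time in \eqref{mild} below to $-\infty$ gives
\[
X_t=\frac\theta\kappa+\int_{-\infty}^tg_\kappa(t-u)\sigma(X_u)\,dW_u .
\]
Hence the autocorrelation function $\varrho$ depends on neither $\sigma$ nor $\theta$. Let $\theta=0$ and $h>0$, and consider the sample autocorrelation
\[
\hat\varrho_T(h)=\int_0^TX_tX_{t-h}\,dt\Big/\int_0^TX_t^2\,dt .
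\]
The observable $F_t=X_tX_{t-h}-\varrho(h)X_t^2$ has $\varphi(z)=(1-\varrho(h))z^2/\kappa^2$, so its rank is exactly two. By Theorem~\ref{T3}, $T^{1-2\beta}(\hat\varrho_T(h)-\varrho(h))$ has a Rosenblatt limit if $\beta>1/4$, and $T^{1/2}(\hat\varrho_T(h)-\varrho(h))$ has a Gaussian limit if $\beta<1/4$. This dichotomy is classical for constant $\sigma$; here it holds for every such volatility function.
\end{example}

\appendix

\section{A Markov description of the equation}\label{markov}
We encode the past by the present value $x$ and by a function $w$ that acts as a force on the future. Fix $a\in(1/2,\alpha)$ and put
\[
\omega(t)=t^a\wedge t^{1/2},\qquad \omega_0(t)=t^a\wedge1,\qquad [w](t)=t^\alpha\big(|w(t)|+t|w'(t)|\big).
\]
A \emph{state} is a pair $y=(x,w)\in\R^d\times C^1((0,\infty);\R^d)$ for which
\[
\|y\|_T=|x|+\sup_{0<t\le T}\frac{[w](t)}{\omega(t)},\qquad |y|_T=|x|+\sup_{0<t\le T}\frac{[w](t)}{\omega_0(t)}
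\]
are finite for all $T$. The first norm measures typical pasts, and the second measures bounded changes of the past. For $T\ge1$ we have $\|y\|_T\le|y|_T\le T^{1/2}\|y\|_T$, and a constant force $z$ has $\|(0,z)\|_T=T^\nu|z|$.

The solution started from $y$ is the unique strong solution, obtained by Picard iteration, of
\begin{equation}\label{ivp}
X_t=x+I^\alpha[w-b(X)](t)+M_t,\qquad M_t=\int_0^t\sigma(X_u)\,dW_u .
\end{equation}
Write $h=(I^\alpha w)'$. Differentiating $I^\alpha w(t)=t^\alpha\int_0^1k_\alpha(1-r)w(tr)\,dr$ gives
\begin{equation}\label{hb}
t|h(t)|\le\int_0^1k_\alpha(1-r)r^{-\alpha}[w](tr)\,dr .
\end{equation}
For $t\le T$ this is at most $C\omega(t)\|y\|_T$, and also at most $C\omega_0(t)|y|_T$.

Put $\M n(t)=\int_0^\infty|k_\beta'(t+r)|\,n(r)\,dr$. Directly from the definitions,
\begin{equation}\label{Mb}
[w(s+\cdot)](t)\le\Big(\frac t{s+t}\Big)^\alpha[w](s+t),\qquad
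[\M n](t)\le Ct^\alpha\int_0^\infty\frac{|n(r)|\,dr}{(t+r)^{1+\alpha}} .
\end{equation}
Let $\varpi$ be $\omega$ or $\omega_0$. Then $\varpi$ is non-decreasing and $\varpi(t)/t^a$ is non-increasing. So \eqref{Mb} shows that shifting $w$ by $s$, and reducing the horizon by $s$, increases neither norm. It also gives
\begin{gather}
|n|\le\varpi\quad\Longrightarrow\quad[\M n]\le C\varpi,\label{M1}\\
\sup_{t\le T}\frac{[\M n](t)}{\varpi(t)}\le C\int_0^\infty\frac{|n(r)|}{\varpi(r\wedge T)}\Big(1\wedge\frac Tr\Big)^\alpha\frac{dr}r .\label{M2}
\end{gather}

Let $N=X-M$, and extend $X$, $M$ and $N$ to negative times by their values at $0$. Define
\begin{equation}\label{flow}
n_s(r)=N_{s-r}-N_s,\qquad w_s=w(s+\cdot)+\M n_s,\qquad Y_s=(X_s,w_s).
\end{equation}
Then $X_{s+\cdot}$ solves \eqref{ivp} from the state $Y_s$. Indeed, $N=x+I^\alpha[w-b(X)]$, so the two identities in \eqref{beta} yield
\[
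\int_0^s\big[k_\alpha(s+t-u)-k_\alpha(s-u)\big](w(u)-b(X_u))\,du=\int_0^\infty\pi^\alpha_t(r)n_s(r)\,dr=I^\alpha\M n_s(t).
\]
Integration by parts gives a second form of the last term in $w_s$:
\begin{equation}\label{flow2}
\M n_s(t)=\int_0^sk_\beta(s+t-u)\,dM_u+\M(X_{s-\cdot}-X_s)(t).
\end{equation}

Our estimates involve a large horizon $T$ and finitely many states. Let $K$ be one plus the sum of the norms $\|\cdot\|_T$ of these states. We write $U\prec V$ if, for every $\varepsilon>0$, there are $C$ and $n$ such that
\[
|U|\le CT^\varepsilon K^nV
\]
for all states and all large $T$. A random variable is \emph{tame} if its $L^p$ norm is $\prec1$ for every $p<\infty$. We use two simple rules.
\begin{enumerate}[(R1)]
\item If $|U|\le CK^n$ and $V\ge T^{-2}$, then in proving $U\prec V$ we may assume that $K\le T^c$, for any fixed $c>0$.
\item If $\Xi$ is tame and $\|V\|_{L^2}\prec T$, then $\E|\Xi V|\prec\E|V|+T^{-10}$. To see this, split according to whether $|\Xi|>T^\varepsilon K^n$ and use Markov's inequality with a high moment.
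\end{enumerate}
By (R2), when an estimate is applied to a random state with a tame norm, the resulting factor $K^n$ can be dropped from expectations.

\begin{lemma}\label{mom}
There is a $\lambda>0$ such that, for $p\ge2$ and $t\le T$,
\begin{equation}\label{momb}
\|X_t\|_{L^p}\le C\sqrt p+g_\lambda(t)|x|+e_\lambda*|w|(t)\le C\sqrt p+CK(1+t)^{-\nu}.
\end{equation}
The suprema over $s\le T$ of $|X_s|$, of $\sup_r|n_s(r)|/\omega(r)$ and of $\|Y_s\|_{T-s}$ are tame.
\end{lemma}

\begin{proof}
For any $\Lambda>0$, variation of constants turns \eqref{ivp} into
\begin{equation}\label{mild}
X_t=g_\Lambda(t)x+e_\Lambda*\big(w+\Lambda X-b(X)\big)(t)+\int_0^tg_\Lambda(t-u)\,dM_u .
\end{equation}
For large $\Lambda$, expanding the square and using (A) gives $|\Lambda x-b(x)|\le(\Lambda-\lambda)|x|+C$ with $\lambda=\kappa/2$. Since $g_\Lambda\in L^2$, the function $u(t)=\|X_t\|_{L^p}$ satisfies
\[
u\le C\sqrt p+g_\Lambda|x|+e_\Lambda*|w|+(\Lambda-\lambda)e_\Lambda*u .
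\]
We iterate this inequality and sum the series by Laplace transforms. This gives the first bound in \eqref{momb}. The second follows from \eqref{ML} and $|w(t)|\le Kt^{-\nu}$.

For $r\le s$ we have
\begin{equation}\label{nb}
|n_s(r)|\le\int_{s-r}^s|h(u)|\,du+\int_0^s|k_\alpha(s-u)-k_\alpha(s-r-u)|\,|b(X_u)|\,du .
\end{equation}
By \eqref{kincr}, $\|X_s-X_{s-r}\|_{L^p}\le C(\sqrt p+K)r^{1/2}$ for $r\le1$. Kolmogorov's criterion bounds the supremum of $|X|$ on each unit interval, and the maximum over these intervals costs a factor $T^{1/p}$ in $L^p$. As $p$ is arbitrary, $\sup_{s\le T}|X_s|$ is tame. Using pairs of intervals, so is $\sup_{s\le T,\,r\ge1}r^{-1/2}|M_s-M_{s-r}|$. These two bounds control $n_s(r)$ for $r\ge1$, and \eqref{nb} controls it for $r\le1$. The claim about $Y_s$ follows from \eqref{M1}.
\end{proof}

For two solutions $X$ and $\bar X$ driven by the same $W$, we write $\delta X=\bar X-X$, $\delta M=\bar M-M$, $\delta b=b(\bar X)-b(X)$, and so on.

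\begin{lemma}\label{noise}
Put $A=|\delta x|+\int_0^R|\delta h(t)|\,dt$. For $r,R\ge1$,
\[
\frac1R\int_0^R\E|\delta M_s-\delta M_{s-r}|\,ds\le C\min\Big\{A\Big(1\wedge\frac rR\Big)^\alpha,\ \big(rAR^{-\alpha}\big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
If $\sigma$ is constant, then $\delta M=0$. Otherwise $d=1$ and $b$ is increasing, and we use the classical $L^1$ argument for scalar equations. Since $\sigma$ is Lipschitz, $\delta X$ has no local time at $0$ \cite[Section~IX.3]{RY}. Since $\operatorname{sgn}(\delta X_t)\delta b_t=|\delta b_t|$, formula \eqref{march} gives
\[
\operatorname{sgn}(\delta X_t)\,(I^\alpha\delta b)'(t)\ge(I^\alpha|\delta b|)'(t).
\]
Tanaka's formula therefore yields $\E|\delta X_R|+\E[I^\alpha|\delta b|(R)]\le A$. As $k_\alpha$ is decreasing on $(0,\infty)$,
\begin{equation}\label{L1}
\kappa\int_0^R\E|\delta X_s|\,ds\le\int_0^R\E|\delta b_s|\,ds\le CAR^\beta .
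\end{equation}
For $r\le R$, the first bound follows from $\delta M=\delta X-\delta x-\int_0^\cdot\delta h+I^\alpha\delta b$, together with \eqref{kincr} and \eqref{L1}. For $r>R$ the left-hand side is the same as for $r=R$. The second bound follows from the It\^o isometry, the inequality $|\sigma(\bar X)-\sigma(X)|^2\le C|\delta X|$ and \eqref{L1}.
\end{proof}

\section{Proofs}\label{proofs}
For an observable $F$, let $\Psi_T(y)$ be the expectation of $F_T$ for the solution started from $y$, and let $\psi_T(z)=\Psi_T((0,z))$. In estimates for $\psi_T(z)$ we thus have $K=1+T^\nu|z|$. By \eqref{flow},
\[
\E[F_T\mid\F_\tau]=\Psi_{T-\tau}(Y_\tau)
\]
for stopping times $\tau\le T-\max_it_i$. For $\gamma\in[0,1]$ consider the statement
\[
H(\gamma):\qquad\Psi_T(y)\prec T^{-\gamma}.
\]
Lemma~\ref{mom} gives $\|F_T\|_{L^p}\le C_pK^n$, so $H(0)$ always holds. We begin with three consequences of $H(\gamma)$.

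\begin{lemma}\label{smooth}
Assume $H(\gamma)$. If the state $\mu$ has first component $0$, then $\Psi_T(y+\mu)-\Psi_T(y)\prec T^{-\gamma}\|\mu\|_T$. Moreover, $\psi_T$ is smooth and $\nabla^j\psi_T(z)\prec T^{j\nu-\gamma}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
Let $\mu=(0,\tilde w)$ with $\|\mu\|_T\le1$, and put $\Phi(l)=\Psi_T(y+l\mu)$. Let $X$ start from $y$ and set $v=\sigma(X)^{-1}(I^\alpha\tilde w)'$. By \eqref{hb}, $\int_0^T|v|^2dt\le C\log T$. By Girsanov's theorem,
\[
\Phi(l)=\E\Big[F_T\exp\Big(l\int_0^Tv\cdot dW-\frac{l^2}2\int_0^T|v|^2dt\Big)\Big].
\]
Hence $\Phi$ is smooth, as is $\psi_T$, and $\Phi^{(n)}(0)\prec1$ for every $n$. Changing the base point gives the same bound on $[-1,1]$. On this interval we have the interpolation inequality
\[
\|\Phi^{(j)}\|_\infty\le C\|\Phi\|_\infty^{1-j/n}\big(\|\Phi\|_\infty+\|\Phi^{(n)}\|_\infty\big)^{j/n}.
\]
Taking $n$ large gives $\Phi^{(j)}(0)\prec T^{-\gamma}$. The first claim follows by integrating along a segment, and the second by polarization.
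\end{proof}

\begin{lemma}\label{key}
Assume $H(\gamma)$. Then $\Psi_T(\bar y)-\Psi_T(y)\prec T^{-\gamma-1/2}(1+|\bar y-y|_T)$.
\end{lemma}

\begin{proof}
Let $G(\lambda)$ be the same statement with $T^{-\lambda}$ in place of $T^{-\gamma-1/2}$. Clearly $G(0)$ holds. We show that there is a $c>0$ such that, for every $\eta\in(0,1/2)$,
\begin{equation}\label{imp}
G(\lambda)\quad\Longrightarrow\quad G\big(\min\{\lambda+c\eta,\ \gamma+1/2-\eta\}\big).
\end{equation}
Finitely many applications give $G(\gamma+1/2-\eta)$, and the lemma follows because $\eta$ is arbitrary. Assume $G(\lambda)$, where $\lambda\le3/2$.

\medskip\noindent\emph{Step 1: steering one solution onto the other.}
For the solution started from $y$, write $\E[F_T\mid\F_t]=\Psi_T(y)+\int_0^t\zeta\cdot dW$. Put
\[
J(y)^2=\E\int_0^{T/2}\frac{|\zeta_t|^2}{1+t}\,dt,\qquad
\cE^2=|x|^2+|\bar x|^2+\int_0^1|h|^2dt+\int_0^T|\bar h-h|^2dt .
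\]
In this step only, we include $|\bar y-y|_T$ in $K$. We claim that there is a $c_*>0$ such that $\cE^2\le c_*\eta\log T$ implies
\begin{equation}\label{steer}
\Psi_T(\bar y)-\Psi_T(y)\prec T^{-\lambda-c_*\eta/2}+T^{-\gamma-1/2}+T^\eta J(y).
\end{equation}

Let $\bar X$ start from $\bar y$. Let $L$ be the Lipschitz constant of $\sigma$ in the Hilbert--Schmidt norm, and put $\Lambda=1+L^2/2$. Following \cite{Wang}, solve on $[0,1)$
\[
d\Delta_t=\big(\sigma(\bar X_t+\Delta_t)-\sigma(\bar X_t)\big)dW_t-\frac{\Lambda\Delta_t}{1-t}\,dt,\qquad\Delta_0=x-\bar x .
\]
Set $S_t=\int_0^t|\Delta_u|^2(1-u)^{-2}du$. It\^o's formula for $|\Delta_t|^2/(1-t)$ shows that $S_t$ is at most $|\Delta_0|^2$ plus a martingale with bracket at most $CS_t$. Thus $\|S_t\|_{L^p}\le|\Delta_0|^2+C\sqrt p\,\|S_t\|_{L^p}^{1/2}$ for $t<1$, and so $\|S_1\|_{L^p}\le C(\cE^2+p)$. In particular $\Delta$ has a limit at $1$, and this limit is $0$. Put $\Delta=0$ on $[1,\infty)$, and let $X=\bar X+\Delta$ and $\chi=b(X)-b(\bar X)$. Then
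\begin{gather*}
X_t=x+I^\alpha[w-b(X)](t)+\int_0^t\sigma(X_u)(dW_u+v_u\,du),\\
v_t=\sigma(X_t)^{-1}\Big(\bar h(t)-h(t)+(I^\alpha\chi)'(t)-\frac{\Lambda\Delta_t}{1-t}\one_{t<1}\Big).
\end{gather*}

On $[0,1]$, the increments of $\bar X$ over a time $r$ have $L^p$ norm at most $C(\cE+\sqrt p)r^{1/2}$, by Gronwall's inequality in \eqref{ivp}. The same holds for $\Delta$ by the bound on $S_1$, and hence for $\chi$. Since $\chi$ vanishes after time $1$, \eqref{march} gives
\[
\|(I^\alpha\chi)'(t)\|_{L^p}\le C(\cE+\sqrt p)(t^{-\beta}\wedge t^{-1-\beta}).
\]
Consequently $(\int_0^T|v|^2dt)^{1/2}$ has $L^p$ norm at most $C_1(\cE+\sqrt p)$. Using \eqref{hb} for $\bar h-h$, we also see that $\int_0^T(1+t)|v|^2dt$ is tame. Let
\[
\tau=\inf\Big\{t:\int_0^t|v_u|^2du\ge\eta\log T\Big\}\wedge\frac T2 .
\]
Markov's inequality with $p=c_*\eta\log T$ and $c_*=(2eC_1)^{-2}$ gives $\PP(\tau<T/2)\le T^{-c_*\eta}$.

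Let $Z=\exp(-\int_0^\tau v\cdot dW-\frac12\int_0^\tau|v|^2dt)$. Then $Z^{-1}$ has all moments and $\E[Z^{-2}]\le T^{3\eta}$. Under $Z\cdot\PP$ the process $\tilde W=W+\int_0^{\cdot\wedge\tau}v\,dt$ is a Brownian motion. Up to time $\tau$, $X$ is the solution from $y$ driven by $\tilde W$. Let $Y$, $N$ and $\zeta$ refer to this solution. Then
\[
\Psi_{T-\tau}(Y_\tau)-\Psi_T(y)=\int_0^\tau\zeta\cdot dW+\int_0^\tau\zeta\cdot v\,dt .
\]
The stochastic integral is centered under $\PP$, because $\int_0^T|\zeta|^2dt$ has all moments under $Z\cdot\PP$, and hence under $\PP$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{s1}
\big|\E[\Psi_{T-\tau}(Y_\tau)]-\Psi_T(y)\big|\le J(y)\,\E\Big[Z^{-1}\int_0^\tau(1+t)|v|^2dt\Big]^{1/2}\prec T^\eta J(y).
\end{equation}

It remains to compare $Y_\tau$ with $\bar Y_\tau$. Up to time $\tau$ we have $N-\bar N=x-\bar x+\int_0^\cdot(h-\bar h)-I^\alpha\chi$. By \eqref{hb} and \eqref{kincr}, and since $\chi$ is supported in $[0,1]$, there is a tame $\Xi$ with $|n_\tau-\bar n_\tau|\le\Xi\omega_0$. So $|Y_\tau-\bar Y_\tau|_{T-\tau}$ is tame by \eqref{M1}.

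On $\{\tau=T/2\}$ we have more. There $X_\tau=\bar X_\tau$, and $|(N-\bar N)'|\le\Xi/T$ on $[T/4,T/2]$. Hence $|n_\tau(r)-\bar n_\tau(r)|\le C\Xi(1\wedge r/T)$, and \eqref{Mb} gives
\[
[w_\tau-\bar w_\tau](t)\le C(\Xi+K)(t/T)^\alpha\le C(\Xi+K)T^{-1/2}\omega(t),\qquad t\le T/2 .
\]
We use Lemma~\ref{smooth} on this event and $G(\lambda)$ on its complement, and obtain
\[
\E\big|\Psi_{T-\tau}(\bar Y_\tau)-\Psi_{T-\tau}(Y_\tau)\big|\prec T^{-\gamma-1/2}+T^{-\lambda}\PP(\tau<T/2)^{1/2}.
\]
Since $\E[\Psi_{T-\tau}(\bar Y_\tau)]=\Psi_T(\bar y)$, this and \eqref{s1} prove \eqref{steer}.

\medskip\noindent\emph{Step 2: averaging over the time at which the steering starts.}
We prove \eqref{imp} at a horizon $R$. By subdividing the segment from $y$ to $\bar y$, we may assume that $|\bar y-y|_R\le1$. By (R1) we may assume that $K\le R^{\beta\wedge\nu}$. Run the solutions $X$ and $\bar X$ from $y$ and $\bar y$ with the same $W$. For $s\in[R/4,R/2]$ put $T=R-s$, and let $\Av$ denote expectation combined with the average over $s$. Then
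\[
\Psi_R(\bar y)-\Psi_R(y)=\Av\big[\Psi_T(\bar Y_s)-\Psi_T(Y_s)\big].
\]
Let $\rho=R^{1-\eta}$, which is at most $R/8$ for large $R$. Write $\delta n_s=n^1+n^2+n^3$, where
\begin{gather*}
n^1(r)=\delta n_s(r)\one_{r\le1}+(\delta X_{s-r}-\delta X_s)\one_{1<r\le\rho},\\
n^2(r)=(\delta M_s-\delta M_{s-r})\one_{1<r\le\rho},\qquad n^3(r)=\delta n_s(r)\one_{r>\rho}.
\end{gather*}
Accordingly, $\bar Y_s-Y_s$ is the sum of
\[
\mu^1=(\delta X_s,\M n^1),\qquad\mu^2=(0,\M n^2),\qquad\mu^3=(0,\delta w(s+\cdot)+\M n^3).
\]
By Lemma~\ref{mom} and \eqref{M1}, the norms $|\mu^1|_T$, $\|\mu^2\|_T$ and $\|\mu^3\|_T$ are tame. In Lemma~\ref{noise} we have $A\le C\log R$. The first bound of that lemma, with \eqref{Mb} and \eqref{M2}, gives
\begin{equation}\label{mu23}
\Av|\mu^2|_T\prec R^{-\alpha\eta},\qquad\Av\|\mu^3\|_T\prec\rho^{-1/2}.
\end{equation}
By Lemma~\ref{smooth}, removing $\mu^3$ from $\bar Y_s$ costs $\prec R^{-\gamma}\rho^{-1/2}$.

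Next we check that \eqref{steer} usually applies to the pair $(Y_s,Y_s+\mu^1+\mu^2)$. By \eqref{momb} and the restriction on $K$, $\|X_u\|_{L^p}\le C\sqrt p$ for $R/8\le u\le R$. For $r\le1$, the first term in \eqref{nb} is at most $CKR^{-1/2}r$. The range $u<R/8$ in the second term contributes at most $C(\sqrt p+K)R^{-\beta}r$ in $L^p$. The same bounds hold for $\bar X$. For $r>1$ we use $N=X-M$. Altogether,
\[
\|n_s(r)\|_{L^p}\le C\sqrt p\,\omega(r),\qquad\|n^1(r)\|_{L^p}\le C\sqrt p\,\omega_0(r)
\]
for all $r>0$, with $C$ independent of $R$, $K$ and $\eta$. By \eqref{hb}, \eqref{Mb} and Minkowski's inequality, the quantity $\cE$ of the pair $(Y_s,Y_s+\mu^1)$ has $L^p$ norm at most $C\sqrt p$. It therefore has a Gaussian tail. When $|\mu^2|_T\le1$, adding $\mu^2$ changes $\cE$ by at most a constant. Hence the event
\[
\mathcal B=\{|\mu^2|_T>1\}\cup\{\cE^2>c_*\eta\log T\},
\]
with $\cE$ taken for the pair $(Y_s,Y_s+\mu^1+\mu^2)$, satisfies $\Av[\one_{\mathcal B}]\prec R^{-c\eta}$.

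On $\mathcal B$ we use $G(\lambda)$. By \eqref{mu23}, the contribution is
\[
\prec R^{-\lambda}\Av\big[(1+|\mu^1|_T+|\mu^2|_T)\one_{\mathcal B}\big]+R^{-10}\prec R^{-\lambda-c\eta}.
\]
Outside $\mathcal B$ we use \eqref{steer}. If $\zeta$ is now the integrand of $\E[F_R\mid\F_t]$ for $X$, then
\begin{align*}
\Av[J(Y_s)^2]=\Av\int_0^{T/2}\frac{|\zeta_{s+t}|^2}{1+t}\,dt
&\le\frac{C\log R}R\,\E\int_0^{3R/4}|\zeta_t|^2dt\\
&\le\frac{C\log R}R\,\E\big[\Psi_{R/4}(Y_{3R/4})^2\big]\prec R^{-1-2\gamma},
\end{align*}
where the last step uses $H(\gamma)$. Adding the contributions proves \eqref{imp}.
\end{proof}

\begin{lemma}\label{red}
Let $c_0=\nu^2/8$. For every observable, $\Psi_R(\bar y)-\Psi_R(y)\prec R^{-c_0}$. If $H(\gamma)$ holds, then
\[
\Psi_R(y)-\psi_R(w(R))\prec R^{-\gamma-c_0}.
\]
\end{lemma}

\begin{proof}
Assume $H(\gamma)$ and run the solutions from $y$ and $\bar y$ with the same $W$. Let $\rho=R^{1-\nu/8}$ and $T=R-s$, and let $\Av$ now average over $s\in[R-2\rho,R-\rho]$. We estimate $|\delta Y_s|_T$ in three parts.

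Since $|\delta w'|\le CKR^{-1-\nu}$ on $[R/2,R]$, the shifted force contributes at most $C\rho^\alpha(|\delta w(R)|+K\rho R^{-1-\nu})$. Next, in Lemma~\ref{noise} we have $A\le CKR^{1/2}$. By its second bound and \eqref{M2}, the part $(\delta M_s-\delta M_{s-r})\one_{r>1}$ of $\delta n_s$ contributes on average $\prec(R/\rho)\rho^{1/2}R^{-\nu/2}$. The factor $R/\rho$ accounts for the shorter averaging interval. The remaining part of $\delta Y_s$ has a tame norm $|\cdot|_T$ by \eqref{M1}. Lemma~\ref{key} at the horizon $T$ now gives
\[
\Psi_R(\bar y)-\Psi_R(y)\prec\rho^{-\gamma}\Big(\rho^\nu|\delta w(R)|+(\rho/R)^{1+\nu}+(R/\rho)R^{-\nu/2}+\rho^{-1/2}\Big).
\]
For the first claim take $\gamma=0$ and use $|\delta w(R)|\le KR^{-\nu}$. For the second take $\bar y=(0,w(R))$, so that $\delta w(R)=0$, and use $\rho^{-\gamma}\le R^{-\gamma+\nu/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
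The kernel in \eqref{int} has integral zero. Replacing $b$ by $b-\theta$ therefore preserves the equation and shifts the level by $-\theta$. It also preserves (A) and (B), with constants that are locally uniform in $\theta$. So it suffices to consider level $0$.

For existence, start \eqref{ivp} from the zero state. By Lemma~\ref{mom} and its proof, $\|X_t\|_{L^p}\le C_p$ and $\|X_{t+r}-X_t\|_{L^p}\le C_pr^{1/2}$, uniformly in $t$. The averages over $s\in[0,T]$ of the laws of $X_{s+\cdot}$ are thus tight in $C(\R;\R^d)$, and any limit point is stationary. By \eqref{kincr} and the moment bounds, the martingale problem passes to the limit. That is, under the limit law,
\[
X_t-X_s+\int_{-\infty}^t[k_\alpha(t-u)-k_\alpha(s-u)]b(X_u)\,du,\qquad t\ge s,
\]
is a martingale with bracket $\int_s^t\sigma\sigma^\top(X_u)\,du$. Since $\sigma$ is invertible, this gives \eqref{int}. Before the limit we have $\int_0^tb(X_u)\,du=\int_0^tk_{1+\beta}(t-u)\,dM_u-I^\beta X(t)$. Hence $\|\int_s^{s+t}b(X_u)\,du\|_{L^2}\le C(t^{1/2+\beta}+t^\beta)$ uniformly in $s$, and the limit has level $0$.

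Now let $X$ be any stationary solution. By \eqref{beta}, applying $I^\alpha$ to $t\mapsto\pi_t^\beta(r)$ gives $k_\alpha(r)-k_\alpha(t+r)$. So $X_{s+\cdot}$ solves \eqref{ivp} from the $\F_s$-measurable state $Y_s=(X_s,w_s)$, where
\begin{equation}\label{wstat}
w_s(t)=\int_0^\infty\pi_t^\beta(r)\,b(X_{s-r})\,dr .
\end{equation}
Suppose that the level is $0$. Since $\pi_t^\beta(r)=t^{-1}\pi_1^\beta(r/t)$ is decreasing in $r$, \eqref{wstat} is a mixture of ergodic averages. Thus $\E|w_s(t)|\to0$ as $t\to\infty$, uniformly in $s$. Apply the first bound in \eqref{momb} conditionally on $\F_{-S}$, with $t=S$. Its last two terms tend to $0$ in $L^1$ as $S\to\infty$. By truncation, $\|X_0\|_{L^p}\le C\sqrt p$.

Let $M$ and $N=X-M$ now be defined on all of $\R$, with $M_0=0$. By \eqref{int} and \eqref{kincr}, $n_0(r)=N_{-r}-N_0$ satisfies $\|n_0(r)\|_{L^p}\le C_p(r^\alpha\wedge r^{1/2})$. Apply \eqref{flow} from time $-S$ and let $S\to\infty$. This gives $w_0=\M n_0$. At a general level $z$ with $|z|\le1$, it follows that $w_0=z+\M n_0$. By \eqref{M2} and \eqref{flow2} we then have, in every $L^p$ and uniformly in $z$,
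\begin{equation}\label{stat}
\|Y_0\|_T=O(\log T+T^\nu|z|),\qquad w_0(t)=z+\int_{-\infty}^0k_\beta(t-u)\,dM_u+O(t^{-\alpha}).
\end{equation}

At level $0$, the norm $\|Y_0\|_R$ is therefore tame, and $\E[F_0]=\E[\Psi_R(Y_0)]$. Lemma~\ref{red} gives
\begin{equation}\label{base}
\Psi_R(y)-\E[F_0]\prec R^{-c_0}
\end{equation}
for every observable. This determines the finite-dimensional distributions. It also shows that $\E[F_R\mid\F_0]\to\E[F_0]$ in $L^1$, so the law is mixing.

For an arbitrary stationary solution, $\Theta=\lim T^{-1}\int_{-T}^0b(X_u)\,du$ is shift invariant and is $\F_s$-measurable for every $s$. Conditioning on $\Theta$ thus gives stationary solutions of level $\Theta$, which proves the claim about mixtures. The paths of $X$ are locally H\"older continuous of every order below $1/2$, so the formula for the drift follows from \eqref{int} and \eqref{march}. The last claim holds because $\|N_t-N_0\|_{L^2}=O(t^\alpha)$ and $\alpha>1/2$.
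\end{proof}

From now on $\theta=0$, $\Sigma=\Sigma_0$ and $c_1=c_0/2$. The next lemma says that on long time scales $M$ may be replaced by $B$.

\begin{lemma}\label{gauss}
Let $X$ be a solution on $I=[0,s]$ or on $I=(-\infty,s]$, such that $\|Y_u\|_R$ is tame uniformly in $u\in I$. Let $k$ be a deterministic matrix-valued function with $\int_I|k|^2du\le C$ and $|k|^2\le C/R$. If $\psi$ and its first three derivatives are bounded by $A(1+|z|)^n$, then
\[
\E\Big[\psi\Big(\int_Ik\,dM\Big)\Big]-\E\Big[\psi\Big(\int_Ik\,dB\Big)\Big]\prec AR^{-c_1}.
\]
\end{lemma}

\begin{proof}
Put $U(u,z)=\E[\psi(z+\int_u^sk\,dB)]$ and $V_u=\int_{I\cap(-\infty,u]}k\,dM$. By It\^o's formula, the difference equals
\[
\frac12\int_I\E\operatorname{tr}\Big[k(u)\big(\sigma\sigma^\top(X_u)-\Sigma\big)k(u)^\top\nabla^2U(u,V_u)\Big]du .
\]
Let $\ell=R^{1/2}$. The times $u$ with $u-\ell\notin I$ contribute $O(A\ell/R)$. For the other times, replacing $V_u$ by $V_{u-\ell}$ costs $O(A(\ell/R)^{1/2})$ in total. After this replacement we condition on $\F_{u-\ell}$ and apply \eqref{base} to the entries of $\sigma\sigma^\top$. The result is $\prec A\ell^{-c_0}$.
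\end{proof}

\begin{proposition}\label{poly}
Assume $H(\gamma)$. There is a polynomial $\Pi$, not necessarily homogeneous, such that
\[
\Psi_R(y)-P_{-q(R)}\Pi(w(R))\prec R^{-\gamma-c_1/2}.
\]
\end{proposition}

\begin{proof}
We first show that $\psi_R$ almost follows the heat flow. Let $R\le R'\le2R$ and $s=R'-R$, and start the solution from $(0,z)$. Then $\psi_{R'}(z)=\E[\Psi_R(Y_s)]$. By Lemma~\ref{red}, this equals $\E[\psi_R(w_s(R))]$ up to an error $\prec R^{-\gamma-c_0}$. By \eqref{flow2}, $w_s(R)$ differs from $z+\int_0^sk_\beta(R'-u)\,dM_u$ by $R^{-\alpha}$ times a tame variable. By Lemma~\ref{smooth}, this difference costs $\prec R^{\nu-\gamma-\alpha}=R^{-\gamma-1/2}$. Now apply Lemma~\ref{gauss} to the function $\psi_R(z+R^{-\nu}\,\cdot\,)$, with $k(u)=R^\nu k_\beta(R'-u)$. We obtain
\begin{equation}\label{heat}
\psi_{R'}(z)-P_{q(R)-q(R')}\psi_R(z)\prec R^{-\gamma-c_1}.
\end{equation}

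Next we construct $\Pi$. Let $\rho$ run through the powers of $2$, and put $U_\rho=P_{q(\rho)}\psi_\rho$. The function $U_{2\rho}-U_\rho$ is obtained by applying $P_{q(2\rho)}$ to the error in \eqref{heat}, and $q(2\rho)=C\rho^{-2\nu}$. Differentiating the Gaussian kernel gives $\nabla^j(U_{2\rho}-U_\rho)(0)\prec\rho^{j\nu-\gamma-c_1}$. So $\nabla^jU_\rho(0)$ converges when $j\nu<\gamma+c_1$. Let $\Pi$ be the polynomial with these limits as its derivatives at $0$, and with all other derivatives zero. Summing the dyadic differences gives, for every $j$,
\begin{equation}\label{coef}
\nabla^j(U_\rho-\Pi)(0)\prec\rho^{j\nu-\gamma-c_1}.
\end{equation}

Given a large $R$, choose $\rho$ with $R^{1-c_1/4}\le\rho<2R^{1-c_1/4}$. Fix an integer $l\ge4/\nu$, and let $\Pi_\rho$ be the Taylor polynomial of degree $l$ of $U_\rho$ at $0$. We make three comparisons, each with $K=1+R^\nu|z|$.

First, we chain \eqref{heat} along $\rho,2\rho,4\rho,\dots,R$. For $t\le q(r)$, the operator $P_t$ preserves a bound by $(1+r^\nu|z|)^n$ up to a constant. The errors therefore add up to
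\[
\psi_R(z)-P_{q(\rho)-q(R)}\psi_\rho(z)\prec\rho^{-\gamma-c_1}.
\]
Second, consider $\Phi(u)=P_{q(\rho)-u^2q(R)}\psi_\rho(uz)$ for $u\in[0,1]$. By the heat equation, its Taylor polynomial of degree $l$ at $0$ takes the value $P_{-q(R)}\Pi_\rho(z)$ at $u=1$. Each term of $\Phi^{(l+1)}$ consists of a spatial derivative of some order $j\ge l+1$ and a factor bounded by $C(KR^{-\nu})^j$. By Lemma~\ref{smooth},
\[
P_{q(\rho)-q(R)}\psi_\rho(z)-P_{-q(R)}\Pi_\rho(z)\prec\rho^{-\gamma}(\rho/R)^{(l+1)\nu}\prec\rho^{-\gamma-c_1}.
\]
Third, \eqref{coef} gives $P_{-q(R)}(\Pi_\rho-\Pi)(z)\prec\rho^{-\gamma-c_1}$.

Since $\gamma+c_1\le2$, we have $\rho^{-\gamma-c_1}\le R^{-\gamma-c_1/2}$. This proves the claim for the states $(0,z)$, and Lemma~\ref{red} extends it to all states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $F$ is centered, $H(c_0)$ holds by \eqref{base}. Suppose that $H(\gamma)$ holds. Let $\Pi$ be given by Proposition~\ref{poly}, and put $\gamma'=(\gamma+c_1/2)\wedge1$. The homogeneous part of $\Pi$ of degree $j$ contributes $O(K^jR^{-j\nu})$. If all parts with $j\nu<\gamma'$ vanish, then $H(\gamma')$ holds and we repeat the argument. Otherwise we keep only the part of lowest degree. After finitely many steps we reach one of two alternatives. Either $H(1)$ holds, or
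\begin{equation}\label{exp}
\Psi_R(y)-P_{-q(R)}\Pi(w(R))\prec R^{-j\nu-c}
\end{equation}
for some $c>0$ and a non-zero homogeneous $\Pi$ of degree $j<1/\nu$. In the second case $j\ge1$, because of $H(c_0)$.

To tell the alternatives apart, take a small $z\ne0$ and put $R=|z|^{-1/\nu}$. Then $\varphi(z)=\E_z[\Psi_R(Y_0)]$, and by \eqref{stat} the norm $\|Y_0\|_R$ is tame under $\PP_z$. If $H(1)$ holds, we get $\varphi(z)=O(R^{-1+\varepsilon})$ for all $\varepsilon>0$, so $m\nu\ge1$. If \eqref{exp} holds, then \eqref{stat} and Lemma~\ref{gauss} give, with a smaller $c$,
\[
\varphi(z)=P_{q(R)}P_{-q(R)}\Pi(z)+O(R^{-j\nu-c})=\Pi(z)+O(|z|^{j+c}),
\]
so $m=j$. Finally, under $\PP_0$ we have $\E[F_t\mid X_u,\,u\le0]=\Psi_t(Y_0)$. The statements about the predictor now follow from \eqref{wstat} and \eqref{stat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $(\F_s)$ be the natural filtration of $X$, and put $G_t^s=\E[F_t\mid\F_s]$. If $m\nu>1/2$, Theorem~\ref{T2} gives $\|G_t^0\|_{L^2}=O(t^{-1/2-c})$. Then \eqref{MW} holds for $S_n=\int_0^nF_s\,ds$. Since $n^{-1/2}\max_{i\le n}\int_{i-1}^i|F_s|\,ds\to0$ in probability, (ii) follows.

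Now let $\gamma=m\nu<1/2$. By \eqref{exp}, $H(\gamma)$ holds. Put
\[
Q_t^s=P_{-q(t-s)}\Pi\Big(\int_{-\infty}^sk_\beta(t-u)\,dM_u\Big).
\]
By \eqref{exp} and \eqref{stat}, for $t-s\ge1$,
\begin{equation}\label{GQ}
\|G_t^s-Q_t^s\|_{L^2}\le C(t-s)^{-\gamma-c},\qquad\|G_t^s\|_{L^2}\le C(t-s)^{-\gamma}.
\end{equation}
We also need that, for $1\le\ell\le t$,
\begin{equation}\label{incr}
\|G_t^0-G_t^{-\ell}\|_{L^2}\prec t^{-\gamma-1/2}\ell^{1/2}.
\end{equation}
To see this, restart the equation from $Y_{-\ell}$ with an independent Brownian motion, and let $Y_0'$ be the state reached at time $0$. For both continuations, the function $n$ in \eqref{flow} is bounded by $\Xi\omega(r\wedge\ell)\le\Xi\ell^{1/2}\omega_0(r)$ with $\Xi$ tame. So $\ell^{-1/2}|Y_0-Y_0'|_t$ is tame. Since $G_t^{-\ell}=\E[\Psi_t(Y_0')\mid\F_0]$, Lemma~\ref{key} gives \eqref{incr}.

For the autocovariance, fix a small $\eta>0$ and let $\ell$ be a power of $2$ comparable to $t^{1-\eta}$. Split the martingales $s\mapsto G_0^s$ and $s\mapsto G_t^s$ at the times $-1,-2,-4,\dots,-\ell$. By orthogonality, \eqref{GQ} and \eqref{incr},
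\[
\E[F_0F_t]-\E[G_0^{-\ell}G_t^{-\ell}]\prec t^{-\gamma-1/2}\sum_{1\le2^i\le\ell}2^{i(1/2-\gamma)}\le Ct^{-2\gamma-\eta(1/2-\gamma)}.
\]
In the second expectation we replace $G$ by $Q$ using \eqref{GQ}, and then $M$ by $B$ using Lemma~\ref{gauss} with $R=\ell$. By \eqref{wick},
\[
\E[G_0^{-\ell}G_t^{-\ell}]=\|\Pi\|_\Sigma^2\Big(\int_\ell^\infty k_\beta(r)k_\beta(t+r)\,dr\Big)^m+O(\ell^{-2\gamma-c}).
\]
For small $\eta$ the error is $o(t^{-2\gamma})$. Since $\ell/t\to0$, the integral is asymptotic to $C_\beta t^{-2\nu}$. This proves the first part of (i).

For the second part, note that the variables $G_s^{s-r}-G_s^{s-2r}$ are uncorrelated at lags larger than $2r$, and those of the form $F_s-G_s^{s-r}$ at lags larger than $r$. Summing over dyadic scales and using \eqref{GQ}, we get
\begin{equation}\label{trunc}
\Big\|\int_0^T(F_s-G_s^{s-\ell})\,ds\Big\|_{L^2}\le CT^{1/2}\ell^{1/2-\gamma},\qquad\ell\ge1 .
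\end{equation}
Taking $\ell=T$ gives $\|\int_0^TF_s\,ds\|_{L^2}\le CT^{1-\gamma}$ for $T\ge1$, and this bound is trivial for $T<1$. Since $2(1-\gamma)>1$, Kolmogorov's criterion gives tightness.

Next take $\ell=\varepsilon T$ and put $M^T_u=T^{-1/2}M_{Tu}$. By \eqref{trunc} and \eqref{GQ}, $T^{\gamma-1}\int_0^{Tt}F_s\,ds$ differs in $L^2$ by at most $C\varepsilon^{1/2-\gamma}+o(1)$ from
\[
\int_0^tP_{-q(\varepsilon)}\Pi\Big(\int_{-\infty}^{s-\varepsilon}k_\beta(s-u)\,dM^T_u\Big)ds .
\]
By Lemma~\ref{gauss}, the finite-dimensional distributions of the integrand converge to those obtained with $B$ in place of $M^T$. Since $\sigma$ is bounded, the integrand is continuous in $L^2$ as a function of $s$, uniformly in $T$. So the integrals converge in law, jointly for finitely many $t$. Letting $\varepsilon\downarrow0$ identifies the limit as \eqref{herm}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
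As before we may take $\theta=0$. For $z>0$, run $X$ from $(0,0)$ and $\bar X$ from $(0,z)$ with the same $W$. We claim that $\delta X\ge0$.

If $\sigma$ is constant, take $\Lambda=\operatorname{Lip}(b)$ in \eqref{mild}. The map $x\mapsto\Lambda x-b(x)$ is non-decreasing, so $(\delta X)^-\le2\Lambda\,e_\Lambda*(\delta X)^-$. Hence $(\delta X)^-=0$. If $b$ is increasing, repeat the Tanaka argument of Lemma~\ref{noise} with negative parts in place of absolute values. Since $\delta h=zk_\alpha\ge0$, it gives $\E[(\delta X_t)^-]+\E[I^\alpha(\delta b)^-(t)]\le0$.

It follows that $\E[\delta b_t]\le\operatorname{Lip}(b)\,\E[\delta X_t]$. The process $\bar X$ is the solution from the zero state for the drift $b-z$. Letting $t\to\infty$ and using \eqref{base} for both drifts, we obtain
\[
z\le\operatorname{Lip}(b)\,(\mu(z)-\mu(0)).
\]
Thus the rank of $X_t-\mu(0)$ is at most one. By Theorem~\ref{T2} it equals one, and $\Pi(z)=\mu'(0)z$ with $\mu'(0)\ge1/\operatorname{Lip}(b)$. Since $\|\Pi\|_\Sigma^2=\mu'(0)^2\Sigma_0$, the remaining claims follow from Theorem~\ref{T3}.
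\end{proof}

\end{document}
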